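\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Z{{\bf Z}}
\newcommand\Q{{\bf Q}}
\newcommand\C{{\bf C}}
\newcommand\G{\Gamma}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Uniform Growth and Hirsch Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a polycyclic by finite group of exponential growth and Hirsch length $h$, every generating set has two words of length $O(h)$ which generate a free semigroup. The resulting lower bound $c/h$ for the logarithm of the growth rate is optimal up to the absolute constant $c$.
\end{abstract}

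\maketitle

\section{Introduction}

By the theorems of Milnor, \cite{M}, and Wolf, \cite{W}, a finitely generated solvable group either is virtually nilpotent and has polynomial growth, or has exponential growth. Alperin, \cite{Al}, proved that for a polycyclic by finite group $\G$ exponential growth is uniform: the infimum $\beta(\G)$ of the growth rates over all finite generating sets exceeds $1$. Osin, \cite{O}, proved the same for solvable groups. Breuillard, \cite{B}, gave a ping-pong proof, and asked how large the number $L(\G)$ can be, where $L(\G)$ is the word length needed to find a free semigroup in an arbitrary generating set.

These constants must depend on the group. Building on \cite{GH}, Bartholdi and Cornulier, \cite{BC}, found polycyclic groups of exponential growth with $\beta(\G)$ arbitrarily close to $1$. The strongest general estimates we know are those of Breuillard and Varj\'u, \cite[Theorem 20, Corollary 24]{BV}, for virtually solvable subgroups of $GL_N(\C)$ and $GL_N(\Q)$. They involve the constant of Jordan's theorem, which is factorial in $N$.

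Here we find the correct dependence on the Hirsch length. There is an effective absolute constant $C$ such that every polycyclic by finite group $\G$ of exponential growth and Hirsch length $h$ satisfies
$$L(\G)\le Ch,\qquad \log\beta(\G)\ge \frac{\log 2}{Ch}$$
(Theorem \ref{poly}). Both inequalities are best possible apart from the value of $C$: for every $h\ge 6$ there is such a group with $L(\G)\ge h/13$ and $\log\beta(\G)\le 9/h$ (Theorem \ref{sharp}). The two inequalities hold more generally for finitely generated virtually solvable groups of finite rank. For virtually solvable subgroups of $GL_N(\Q)$ we obtain $L(\G)\le CN^2$. As far as we know, no bound polynomial in $h$ or in $N$ was available before.

As in \cite{B}, the free semigroup comes from a contracting affine map and one of its conjugates. We cannot afford to pass to a triangular subgroup, whose index may be factorial in $h$, so we stabilize just one weight. If the weight has degree $D$, Dimitrov's theorem, \cite{D}, produces a contraction at the cost of a factor $D$ in length. But the group may move the weight to its Galois conjugates, and then stabilizing it may cost a second factor $D$. The main point of the proof is that the two costs are never both paid in full. When many conjugates are permuted, a counting argument finds three independent multipliers on words of length $O(\sqrt D)$. By the theorem of Amoroso and David, \cite{AD}, one of these words gives a contraction after $O(\sqrt D)$ iterations.

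\section{Exponential Growth}

Let $S$ be a finite generating set of a group $\G$, and write $|g|_S$ for the length of $g$ as a word in $S\cup S^{-1}$. Put
$$\beta(S,\G)=\lim_{R\to\infty}\#\{g : |g|_S\le R\}^{1/R},\qquad \beta(\G)=\inf_S\beta(S,\G).$$
Call $u,v$ a \emph{free pair} if distinct positive words in $u,v$ represent distinct elements. Let $L(\G)$ be the least $L\le\infty$ such that, for every finite generating set $S$, there is a free pair of elements of $S$-length at most $L$. This is the invariant $d^+_\G$ of \cite{B}.

\begin{proposition}\label{bound}
We have $\beta(\G)\ge 2^{1/L(\G)}$. If $\overline\G$ is a quotient of $\G$, then $L(\G)\le L(\overline\G)$.
\end{proposition}

\begin{proof}
A free pair of length at most $L$ gives $2^j$ elements in the ball of radius $jL$. Any lift of a free pair is a free pair.
\end{proof}

\begin{proposition}[\cite{SW}]\label{index}
A subgroup of index $n$ in $\G$ is generated by its elements of $S$-length at most $2n-1$.
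\end{proposition}

We use the following standard form of ping-pong; compare \cite[Section 2]{B}.

\begin{lemma}\label{pingpong}
Let $u,v$ be invertible affine maps of a normed space over a field with an absolute value. Suppose that they fix points $p\ne q$ respectively, and that each multiplies all distances by $\theta$. If $\theta\le 1/4$, or if the norm is ultrametric and $\theta<1$, then $u,v$ is a free pair.
\end{lemma}

\begin{proof}
Let $\delta=\|p-q\|$. Let $X_u,X_v$ be the closed balls about $p,q$, of radius $\delta/3$ in the first case and $\theta\delta$ in the second. They are disjoint. Every point of $X=X_u\cup X_v$ is within $4\delta/3$, respectively $\delta$, of both $p$ and $q$. Hence $uX\subseteq X_u$ and $vX\subseteq X_v$. A non-empty positive word therefore maps $X$ into the ball named by its first letter. So it is not the identity, and it differs from every positive word with the other first letter. Cancelling common initial segments finishes the proof.
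\end{proof}

The next result is due to Wilkie and van den Dries.

\begin{proposition}[\cite{WD}]\label{quadratic}
In a finitely generated infinite group which is not virtually cyclic, the ball of radius $R$ has at least $(R+1)(R+2)/2$ elements, for every generating set and every integer $R\ge0$.
\end{proposition}

It allows us to improve on Proposition \ref{index} when only a few independent elements are needed.

\begin{lemma}\label{three}
Let $E$ be a group with a finite generating set, and let $\Lambda$ be a normal subgroup of finite index $k$ which is free abelian of rank at least $4$. Then $\Lambda$ has three linearly independent elements, each conjugate in $E$ to an element of length at most $3\sqrt k$.
\end{lemma}

\begin{proof}
Let $R=\lfloor\sqrt{2k}\rfloor$, so that $2R\le3\sqrt k$ and $(R+1)(R+2)/2>k$. Let $\Lambda'\subseteq\Lambda$ be the normal closure in $E$ of the elements of $\Lambda$ of length at most $2R$. If the lemma fails, then $\Lambda'$ has rank at most $2$, so $E/\Lambda'$ contains $\Z^2$. By Proposition \ref{quadratic} the ball of radius $R$ in $E/\Lambda'$ has more than $k$ elements. Hence there are $u,v\in E$ of length at most $R$ which agree modulo $\Lambda$ but not modulo $\Lambda'$. Then $u^{-1}v$ has length at most $2R$ and lies in $\Lambda\setminus\Lambda'$, contrary to the definition of $\Lambda'$.
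\end{proof}

\section{Abelian By Virtually Abelian}

We need two quantitative forms of Kronecker's theorem. The first is Dimitrov's solution of the Schinzel-Zassenhaus conjecture.

\begin{proposition}[\cite{D}; see also \cite{MS}]\label{dimitrov}
A non-zero algebraic integer of degree at most $D$ which is not a root of unity has a conjugate of modulus at least $2^{1/(4D)}$.
\end{proposition}

The second is due to Amoroso and David; Amoroso and Viada made the constants explicit. We write $\hgt$ for the absolute logarithmic Weil height. It is invariant under Galois conjugation, and for an algebraic integer $\alpha$ it is the average of $\log\max(1,|\alpha'|)$ over the conjugates $\alpha'$ of $\alpha$.

\begin{proposition}[\cite{AD, AV}]\label{ad}
There are effective absolute constants $c_0,\kappa>0$ such that any three multiplicatively independent elements of a number field of degree $D$ satisfy
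$$\hgt(\alpha_1)\hgt(\alpha_2)\hgt(\alpha_3)\ge c_0D^{-1}(\log 3D)^{-\kappa}.$$
\end{proposition}

Since $1/3<1/2$, it follows that for an effective absolute constant $c_1>0$,
\begin{equation}\label{height}
\max_i\hgt(\alpha_i)\ge c_1D^{-1/2}.
\end{equation}
Put $C_1=\max(760,\,3+6/c_1)$ and $C=2(C_1+4)$.

\begin{lemma}\label{multiplier}
Let $K$ be a number field of degree $D$, with group of roots of unity $\mu$. Let $\Delta$ be a group with a finite generating set $\Sigma$, let $\pi:\Delta\to\Aut(K)$ be a homomorphism with kernel $\Delta_0$, and let $\psi:\Delta_0\to K^\times$ be a homomorphism. Denote by $\Lambda$ the image of $\Delta_0$ in $K^\times/\mu$. Suppose that
\begin{enumerate}
\item[(a)] $\psi(gxg^{-1})\equiv\pi(g)(\psi(x))$ modulo $\mu$, for all $g\in\Delta$ and $x\in\Delta_0$;
\item[(b)] $\Lambda$ is non-trivial and $\pi(\Delta)$ acts faithfully on it.
\end{enumerate}
Then there is $x\in\Delta_0$ with $|x|_\Sigma\le C_1D$ such that either $|\psi(x)|\ge4$ for some embedding of $K$ in $\C$, or $|\psi(x)|>1$ for some non-archimedean absolute value of $K$.
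\end{lemma}

\begin{proof}
The index $k$ of $\Delta_0$ in $\Delta$ is at most $|\Aut(K)|\le D$. By Proposition \ref{index}, $\Delta_0$ is generated by the symmetric set $\Sigma_0$ of its elements of length at most $2k-1$. If $\psi(x)$ is not an algebraic integer for some $x\in\Sigma_0$, the second alternative holds. So assume that all values of $\psi$ are algebraic integers. The group $\Lambda$ is finitely generated and torsion free, hence free abelian of some rank $r\ge1$.

Suppose that $r\le3$. By (b), $\pi(\Delta)$ is isomorphic to a finite subgroup of $GL_3(\Z)$, so $k\le48$ by Minkowski's bound. Some $y\in\Sigma_0$ has $\psi(y)\notin\mu$, and $|y|_\Sigma\le95$. By Proposition \ref{dimitrov}, the element $x=y^{8D}$ satisfies the first alternative, and $|x|_\Sigma\le760D$.

Suppose that $r\ge4$. By (a), the kernel of $\Delta_0\to\Lambda$ is normal in $\Delta$. The quotient $E$ of $\Delta$ by this kernel contains $\Lambda$ as a normal subgroup of index $k$, and conjugation on $\Lambda$ is given by $\pi$. By Lemma \ref{three} there are $y_1,y_2,y_3\in\Delta_0$ of length at most $3\sqrt D$, and $g_1,g_2,g_3\in\Delta$, such that the numbers $\pi(g_i)(\psi(y_i))$ are multiplicatively independent. By (\ref{height}), one of the $y_i$, say $y$, has $\hgt(\psi(y))\ge c_1/\sqrt D$. As $\psi(y)$ is an algebraic integer, $|\psi(y)|\ge\exp(c_1/\sqrt D)$ for some embedding of $K$ in $\C$. Take $x=y^j$, where
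$$j=\lceil \sqrt D\,(\log4)/c_1\rceil\le(1+2/c_1)\sqrt D.$$
Then $|\psi(x)|\ge4$ and $|x|_\Sigma\le(3+6/c_1)D$.
\end{proof}

Let $\Aff(\Q^d)$ be the group of invertible affine maps of $\Q^d$, and write $\rho(g)$ for the linear part of $g$.

\begin{theorem}[Affine Bound]\label{affine}
Let $\G$ be a finitely generated subgroup of $\Aff(\Q^d)$. Suppose that the translations in $\G$ span $\Q^d$, and that the identity component $T$ of the Zariski closure of $\rho(\G)$ is a non-trivial torus. Then $L(\G)\le Cd$.
\end{theorem}

\begin{proof}
Fix a finite generating set $S$ of $\G$. The subgroup $A=\{g\in\G:\rho(g)\in T\}$ is normal and of finite index $e$. It contains the translations of $\G$, and $\rho(A)$ is Zariski dense in $T$. Decompose $\overline\Q{}^d=\bigoplus V_\chi$ into weight spaces for $T$, and regard the weights as homomorphisms $\chi:A\to\overline\Q{}^\times$. Since $T$ is connected, a character of $T$ with finite image on $A$ is trivial. Hence the ratio of two distinct weights has infinite image, and so does every non-trivial weight.

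The groups $\G$ and $\Gal(\overline\Q/\Q)$ act on the set of weights by
$$(g\chi)(a)=\chi(g^{-1}ag),\qquad(\sigma\chi)(a)=\sigma(\chi(a)).$$
The two actions commute. Because $\rho$ has rational entries, $\rho(g)V_\chi=V_{g\chi}$ and $\sigma V_\chi=V_{\sigma\chi}$.

Fix a non-trivial weight $\chi$ and let $m=\dim V_\chi$. Since $A$ is finitely generated, $K=\Q(\chi(A))$ is a number field. Its degree $D$ is the size of the Galois orbit of $\chi$. The group $\G$ permutes the Galois orbits of weights. Let $\Delta$ be the stabilizer of the orbit of $\chi$, and let $n=[\G:\Delta]$. There are then at least $nD$ distinct weights of multiplicity $m$, so
\begin{equation}\label{count}
nDm\le d.
\end{equation}
By Proposition \ref{index}, $\Delta$ is generated by the set $\Sigma$ of its elements of $S$-length at most $2n-1$.

We next set up Lemma \ref{multiplier}. For $g\in\Delta$ we have $g^{-1}\chi=\sigma\chi$ for some $\sigma$. The weights $\chi$ and $g^{-1}\chi$ have the same image, so $\sigma K=K$. Thus there is a unique $\pi(g)\in\Aut(K)$ with
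$$\chi(gag^{-1})=\pi(g)(\chi(a))\qquad(a\in A).$$
The map $\pi$ is a homomorphism. Its kernel $\Delta_0$ is the stabilizer of $\chi$, and contains $A$. Both $V_\chi$ and the sum of the other weight spaces are stable under $\Gal(\overline\Q/K)$ and under $\rho(\Delta_0)$. Their $K$-points therefore give a $\rho(\Delta_0)$-invariant decomposition $K^d=W\oplus W'$, where $\dim_KW=m$ and $A$ acts on $W$ by the scalars $\chi(a)$. Define
$$\psi(x)=\det\big(\rho(x)|_W\big)\qquad(x\in\Delta_0).$$
Then $\psi=\chi^m$ on $A$. For $g\in\Delta$ and $x\in\Delta_0$ we have $x^e\in A$, so
$$\psi(gxg^{-1})^e=\chi(gx^eg^{-1})^m=\pi(g)(\psi(x))^e.$$
This is hypothesis (a). The group $\Lambda$ is non-trivial since $\chi$ has infinite image. If $\pi(g)$ acts trivially on $\Lambda$, then the ratio of $g^{-1}\chi$ and $\chi$ takes its values in the finite group $\mu$. In that case $g^{-1}\chi=\chi$, and so $\pi(g)=1$. This is hypothesis (b). Let $x\in\Delta_0$ and the absolute value $|\cdot|$ on $K$ be given by the lemma.

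Let $\|\cdot\|_0$ be the maximum norm in some basis of $W$, and put
$$\|w\|=\max_{y\in\Delta_0}\ |\psi(y)|^{-1/m}\,\|\rho(y)w\|_0.$$
The expression being maximized depends only on the coset $Ay$. So $\|\cdot\|$ is a norm, and it is ultrametric if $|\cdot|$ is non-archimedean. By construction,
\begin{equation}\label{similar}
\|\rho(z)w\|=|\psi(z)|^{1/m}\|w\|\qquad(z\in\Delta_0,\ w\in W).
\end{equation}

The affine action of $\Delta_0$ on $K^d$ descends to $K^d/W'\cong W$. By (\ref{similar}), the element $u=x^{-m}$ multiplies distances in $W$ by $\theta=|\psi(x)|^{-1}<1$. In particular $\rho(u)-1$ is invertible on $W$, and $u$ has a fixed point $p\in W$. The translations of $\G$ lie in $\Delta_0$ and span $K^d$, so one of them moves $p$. Since $[\Delta:\Delta_0]\le D$, Proposition \ref{index} gives $t\in\Delta_0$ with $|t|_\Sigma\le2D-1$ and $tp\ne p$. The element $v=tut^{-1}$ fixes $tp$ and also multiplies distances by $\theta$. By Lemma \ref{pingpong}, $u,v$ is a free pair.

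Both elements have $\Sigma$-length at most $C_1Dm+4D\le(C_1+4)Dm$. By (\ref{count}), their $S$-length is at most $2n(C_1+4)Dm\le Cd$.
\end{proof}

\section{Polycyclic}

The Hirsch length $h(\G)$ of a virtually solvable group is the sum of the torsion free ranks of the abelian factors in a subnormal series with abelian or finite factors. It does not increase on passing to subgroups or quotients. The following reduction is a variant of the one in \cite{B}, arranged to keep control of the dimension.

\begin{lemma}\label{reduction}
Let $\G$ be a finitely generated virtually solvable subgroup of $GL_N(\Q)$ which is not virtually nilpotent. Then some quotient of $\G$ satisfies the hypotheses of Theorem \ref{affine}, with $d\le h(\G)$ and $d\le N(N-1)/2$.
\end{lemma}

\begin{proof}
The Zariski closure $G$ of $\G$ is defined over $\Q$. Its identity component $G^0$ is solvable and not nilpotent. By Mostow's theorem, \cite{Mo}, $G=U\rtimes H$ over $\Q$, where $U$ is the unipotent radical and the representations of $H$ are completely reducible. Here $H^0$ is a torus.

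Let $\mathfrak u$ be the Lie algebra of $U$ over $\Q$. An $H$-invariant complement to $[\mathfrak u,\mathfrak u]$ generates $\mathfrak u$. If $H^0$ acted trivially on it, then $G^0=U\times H^0$ would be nilpotent. Hence $\mathfrak u/[\mathfrak u,\mathfrak u]$ has an irreducible quotient $V\cong\Q^d$ on which $H^0$ acts non-trivially. We have $d\le\dim U\le N(N-1)/2$.

The logarithm induces an $H$-equivariant homomorphism from $U$ onto the additive group of $V$. Letting $U$ act by the corresponding translations and $H$ linearly, we obtain a morphism $\phi:G\to\Aff(V)$ defined over $\Q$. The linear parts of $\phi(\G)$ are Zariski dense in the image of $H$, whose identity component is a non-trivial torus.

The group $\phi(G^0)$ is not abelian, and $\G\cap G^0$ is dense in $G^0$. So two elements of $\G\cap G^0$ have images which do not commute. Their linear parts do commute, so their commutator acts as a non-trivial translation. The span of the translations in $\phi(\G)$ is thus non-zero. It is invariant under $\G$, hence under $H$, and so it is $V$. In particular $\phi(\G)$ contains $\Z^d$, and $d\le h(\G)$.
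\end{proof}

\begin{theorem}[Quantitative Polycyclic Alternative]\label{poly}
Let $\G$ be a polycyclic by finite group of Hirsch length $h$. Either $\G$ is virtually nilpotent and has polynomial growth, or every finite generating set of $\G$ has two words of length at most $Ch$ which generate a free semigroup. In the second case $\beta(\G)\ge2^{1/(Ch)}$.
\end{theorem}

\begin{proof}
Virtually nilpotent groups have polynomial growth, \cite{W}. By the Auslander-Swan theorem, \cite[Chapter 5]{Se}, $\G$ embeds in $GL_N(\Z)$ for some $N$. If $\G$ is not virtually nilpotent, apply Lemma \ref{reduction}, Theorem \ref{affine} and Proposition \ref{bound}.
\end{proof}

To see that the theorem is optimal we place two finite groups at the ends of a long Schreier graph. Devices of this kind have been used with the Schreier graphs of Grigorchuk's group, \cite{BE, SS}. We use adjacent transpositions instead, so that each generator moves at most two points.

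Let $P$ be the group of affine maps of $\Z^2$ generated by the involutions
$$a(x,y)=(-x,-y),\qquad b(x,y)=(y,x),\qquad c(x,y)=(1-x+3y,\,y).$$
The subgroup $F=\langle a,b\rangle$ has order $4$. The element $(ca)^2$ is the translation by $(2,0)$, and its conjugate by $b$ is the translation by $(0,2)$. The matrix $\rho(cb)$ has trace $3$ and determinant $1$. It generates a subgroup of index at most $4$ in $\rho(P)$, because $\rho(P)$ is generated by $-1$ and two involutions. So $P$ is polycyclic by finite of Hirsch length $3$, and it has exponential growth by Theorem \ref{affine}.

\begin{lemma}\label{example}
For $n\ge2$, the group $\G_n=P^n\rtimes\Sym(n)$ satisfies $\beta(\G_n)\le3^{1/(n-1)}$.
\end{lemma}

\begin{proof}
View $\G_n$ as a group of permutations of the union of $n$ sheets $\{i\}\times\Z^2$. It is generated by the set $S$ consisting of the transpositions $(i,i+1)$ of sheets, the maps $a,b$ acting on sheet $1$ only, and the map $c$ acting on sheet $n$ only. An element $g$ is determined by a permutation $\tau$ and elements $p_1,\dots,p_n\in P$, with $g(i,z)=(\tau(i),p_iz)$.

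Let $g$ be a word of length at most $R$ in $S$. Apply its letters one at a time, and follow the sheet which starts in position $i$. Let $s_i$ be the number of times that this sheet changes position, and put $j_i=\lfloor s_i/(n-1)\rfloor$. A letter moves at most two sheets, so
$$\sum_i j_i\le\frac{2R}{n-1}.$$
The element $p_i$ is the product of the letters $a,b$ applied while the sheet is in position $1$ and the letters $c$ applied while it is in position $n$. Passing from one of these positions to the other takes at least $n-1$ moves. Therefore $p_i$ is a product of at most $j_i+1$ factors taken alternately from $F$ and $\langle c\rangle$. After deleting trivial factors and merging neighbours, we may assume that all the factors are non-trivial. Given $j_i$, the number of possibilities for $p_i$ is thus at most
$$\sum_{l=0}^{j_i+1}2\cdot3^{(l+1)/2}\le15\cdot3^{j_i/2}.$$
There are at most $(2R+1)^n$ possibilities for $(j_1,\dots,j_n)$. So the ball of radius $R$ has at most $n!\,(2R+1)^n\,15^n\,3^{R/(n-1)}$ elements. Take $R$-th roots and let $R\to\infty$.
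\end{proof}

\begin{theorem}[Optimality]\label{sharp}
For every $h\ge6$, as $\G$ ranges over the polycyclic by finite groups of exponential growth and Hirsch length $h$,
$$\frac{\log2}{Ch}\le\inf_\G\log\beta(\G)\le\frac9h,\qquad\frac h{13}\le\sup_\G L(\G)\le Ch.$$
\end{theorem}

\begin{proof}
Theorem \ref{poly} gives the two inequalities involving $C$. For the others take $n=\lfloor h/3\rfloor$ and $\G=\G_n\times\Z^{h-3n}$. This group has Hirsch length $h$, and it has exponential growth since it contains $P$. Adjoining a basis of the second factor to a generating set of $\G_n$ does not change the growth rate. As $n-1\ge h/8$, Lemma \ref{example} gives $\log\beta(\G)\le(8\log3)/h<9/h$. By Proposition \ref{bound}, $L(\G)\ge(h\log2)/9>h/13$.
\end{proof}

\section{Solvable}

The proof of Theorem \ref{poly} used only linearity over $\Q$. It therefore gives the following.

\begin{corollary}\label{linear}
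Let $\G$ be a finitely generated virtually solvable subgroup of $GL_N(\Q)$ which is not virtually nilpotent. Then
$$L(\G)\le C\min\big(h(\G),\,N^2/2\big).$$
In particular $\log\beta(\G)\ge(2\log2)/(CN^2)$.
\end{corollary}

Recall that a group has finite rank if there is a bound on the number of generators needed for its finitely generated subgroups.

\begin{corollary}\label{rank}
Let $\G$ be a finitely generated virtually solvable group of finite rank which is not virtually nilpotent. Then $L(\G)\le Ch(\G)$ and $\beta(\G)\ge2^{1/(Ch(\G))}$.
\end{corollary}

\begin{proof}
By theorems of Robinson and Wehrfritz, see \cite{LR}, $\G$ has a normal subgroup $B$, a direct product of finitely many quasicyclic groups, such that $\G/B$ is linear over $\Q$. Suppose that $\G/B$ were virtually nilpotent. It would then be finitely presented, so $B$ would be the normal closure of finitely many elements. These lie in a finite characteristic subgroup of $B$. So the divisible group $B$ would be finite, hence trivial, and $\G$ would be virtually nilpotent. Thus Corollary \ref{linear} applies to $\G/B$, and Proposition \ref{bound} completes the proof.
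\end{proof}

\section*{Concluding Remarks}

The constant $C$ is effective but very large, because of Proposition \ref{ad}. Without that proposition the argument gives the explicit bound $L(\G)\le56\,h^{3/2}$. Indeed, in Lemma \ref{multiplier} there is always a $y\in\Delta_0$ of length at most $3\sqrt D$ with $\psi(y)\notin\mu$. For $r=1$ this holds because $k\le2$, and for $r\ge2$ it follows from the counting in Lemma \ref{three}. One then takes $x=y^{8D}$.

We leave two questions open. First, the groups $\G_n$ are not solvable for $n\ge5$. Theorem \ref{sharp} settles the order of magnitude for polycyclic by finite groups, but we do not know the best exponent of $h$ for groups which are themselves polycyclic. Some decay is unavoidable there, by \cite{BC}. For metabelian groups, a lower bound independent of $h$ is equivalent to Lehmer's conjecture, \cite{B, BV}, on which our results have no bearing. Second, $\G_n$ embeds in $GL_{2n+1}(\Z)$, so the best exponent of $N$ in Corollary \ref{linear} lies between $1$ and $2$. We have not determined it.

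\begin{thebibliography}{MM}

\bibitem[Al]{Al} R. C. Alperin, \emph{Uniform growth of polycyclic groups}, Geom. Dedicata 92 (2002), 105--113.

\bibitem[AD]{AD} F. Amoroso and S. David, \emph{Le probl\`eme de Lehmer en dimension sup\'erieure}, J. Reine Angew. Math. 513 (1999), 145--179.

\bibitem[AV]{AV} F. Amoroso and E. Viada, \emph{Small points on rational subvarieties of tori}, Comment. Math. Helv. 87 (2012), 355--383.

\bibitem[BC]{BC} L. Bartholdi and Y. de Cornulier, \emph{Infinite groups with large balls of torsion elements and small entropy}, Arch. Math. 87 (2006), 104--112.

\bibitem[BE]{BE} L. Bartholdi and A. Erschler, \emph{Growth of permutational extensions}, Invent. Math. 189 (2012), 431--455.

\bibitem[B]{B} E. Breuillard, \emph{On uniform exponential growth for solvable groups}, Pure Appl. Math. Q. 3 (2007), 949--967.

\bibitem[BV]{BV} E. Breuillard and P. P. Varj\'u, \emph{Entropy of Bernoulli convolutions and uniform exponential growth of linear groups}, J. Anal. Math. 140 (2020), 443--481; arXiv:1510.04043.

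\bibitem[D]{D} V. Dimitrov, \emph{A proof of the Schinzel-Zassenhaus conjecture on polynomials}, arXiv:1912.12545.

\bibitem[GH]{GH} R. Grigorchuk and P. de la Harpe, \emph{Limit behaviour of exponential growth rates for finitely generated groups}, Monogr. Enseign. Math. 38 (2001), 351--370.

\bibitem[LR]{LR} J. C. Lennox and D. J. S. Robinson, \emph{The Theory of Infinite Soluble Groups}, Oxford University Press, 2004.

\bibitem[MS]{MS} J. McKee and C. Smyth, \emph{Around the Unit Circle}, Universitext, Springer, 2021.

\bibitem[M]{M} J. Milnor, \emph{Growth of finitely generated solvable groups}, J. Differential Geom. 2 (1968), 447--449.

\bibitem[Mo]{Mo} G. D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. 78 (1956), 200--221.

\bibitem[O]{O} D. V. Osin, \emph{The entropy of solvable groups}, Ergodic Theory Dynam. Systems 23 (2003), 907--918.

\bibitem[SS]{SS} R. Sauer and E. Schesler, \emph{Non-uniform exponential growth and the decay of growth rates in growing dimensions}, arXiv:2605.30163.

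\bibitem[Se]{Se} D. Segal, \emph{Polycyclic Groups}, Cambridge University Press, 1983.

\bibitem[SW]{SW} P. B. Shalen and P. Wagreich, \emph{Growth rates, $\Z_p$-homology, and volumes of hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc. 331 (1992), 895--917.

\bibitem[WD]{WD} A. J. Wilkie and L. van den Dries, \emph{An effective bound for groups of linear growth}, Arch. Math. 42 (1984), 391--396.

\bibitem[W]{W} J. A. Wolf, \emph{Growth of finitely generated solvable groups and curvature of Riemannian manifolds}, J. Differential Geom. 2 (1968), 421--446.

\end{thebibliography}

\end{document}
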